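\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\nm}{\operatorname{nm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\ngg}{{\sim}}

\title{The Exact Strength of a Strong Intuitionistic Theory of Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kachapova's intuitionistic theory $SLP$ has functionals of all finite types, lawless functionals, the creating subject, choice axioms and bar induction. She proved it equiconsistent with a typed set theory $TI$ in which comprehension has restricted parameters.

In this paper we determine the arithmetical and $\Pi^1_1$ theorems of $SLP$. For every $s\geqslant1$, the fragment $SLP_s$ proves exactly the same $\Pi^1_1$ sentences as intuitionistic arithmetic of order $s+1$ with unrestricted comprehension. This fails for $\Sigma^1_1$ sentences. We also prove that the unrestricted classical type theory $T_s$ is conservative over $TI_s$ for second order sentences, but not for third order sentences when $s\geqslant2$. Hence $SLP_s$, $TI_s$ and $T_s$ are equiconsistent, and $SLP$ has the full strength of simple type theory.
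\end{abstract}

\section{Introduction}

One way to justify classical mathematics intuitionistically is to interpret it in a theory based on Brouwer's principles. For analysis this can be done with Kripke's schema \cite{myhill,dalen77}. Bernini \cite{bernini} attempted the same for all finite types, but Wendel \cite{wendel} derived a contradiction in his system. Kachapova \cite{K} found a consistent modification $SLP$ by extending van Dalen's Beth model \cite{dalen78} to higher types.

The main theorem of \cite{K} (Theorem 14.2; we use the numbering of the 2014 preprint) says that $SLP$ is equiconsistent with a classical theory $TI$, and likewise for the fragments $SLP_s$ and $TI_s$ with types $\leqslant s$. In $TI$, the definition of a set may not use parameters of higher type than the set. It is also shown there that $SLP$ proves the consistency of McNaughton's more predicative theory $I$, and $SLP$ is described as weaker than the unrestricted type theory $T$.

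We show that $SLP$ is in fact as strong as $T$, type by type, and we replace equiconsistency by an exact conservation theorem. Let $HT_s$ be $T_s$ with intuitionistic logic. Our main result, Theorem \ref{main}, is that
\[
SLP_s\vdash\forall F^1\varphi(F)\quad\Longleftrightarrow\quad HT_s\vdash\forall f\,\varphi(f)
\]
for every $s\geqslant1$ and every arithmetical formula $\varphi$, of any logical form. We also interpret $T_s$ in $TI_s$ without changing the numbers or the sets of numbers. Neither conservation result extends to the next class of sentences (Theorem \ref{sharp}).

The proofs build on several known methods. Friedman \cite{fr81} showed that removing parameters from comprehension does not lower the consistency strength of second order arithmetic; see \cite{KL22}. Our use of constructible sets follows \cite[VII.3--4]{simpson} and \cite{mclarty,KL25}, where the parameters are unrestricted. The reduction of intuitionistic theorems to well-founded recursive proof trees is due to Friedman and Scedrov \cite{FS}; we prove the version needed here. Our model combines generic choice functions, as in Goodman's theorem \cite{goodman,beeson}, with the symmetry arguments of permutation models and of sheaf models for choice sequences \cite{fourman,HM}. Krivtsov \cite{krivtsov} proved a conservation result for the creating subject over Heyting arithmetic with restricted induction. In $SLP$ the creating subject also occurs in the schemata of choice, open data and bar induction, and this is the main difficulty in building the model.

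Section 2 contains the definitions. In sections 3 and 4 we interpret $T_s$ in $TI_s$ and $TI_s$ in $SLP_s$. In section 5 we derive the $\Pi^1_1$ theorems of $HT_s$ in $SLP_s$. In sections 6 and 7 we construct a model inside $HT_s$, and in sections 8--11 we check the axioms of $SLP_s$ in it. Section 12 combines the results.

We fix some notation. All theories are taken with symbols for primitive recursive functions. A finite sequence of objects of types $\leqslant n$ is coded by an object of type $n$, as in \cite[\S13.1]{K}; the restricted comprehension of $TI$ suffices for this. We write $*$ for concatenation and $\bar F(x)$ for $\langle F(0),\ldots,F(x-1)\rangle$. A \emph{class} is given by a formula, possibly with parameters, so statements about all classes are schemata.

\section{Definitions}

\subsection{Axiomatic theories $SLP$ and $SLP_s$}
The basic language $L$ of \cite{K} has number variables (type 0) and variables $F^n,G^n$ over $n$-functionals for $n\geqslant1$. Variables $A^n$ and $\mathcal F^n,\mathcal G^n,\mathcal H^n$ range over the subclasses of lawlike and lawless $n$-functionals, respectively. Applying an $(n+1)$-functional to a number gives an object of type $n$. Each type has a primitive equality, not assumed extensional, a constant $K^n$ and a successor $N^n$, where $K^0=0$ and $N^0=S$.

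The language $LP$ adds, for each formula $\varphi(\bar X)$ of $L$, a predicate $\vdash_z\varphi(\bar X)$ of $z$ and $\bar X$. The largest type of a parameter of $\varphi$ is denoted $sort(\varphi)$, and $(0)^j$ denotes $j$ applications to 0.

The theory $SLP$ has intuitionistic logic with equality, the axioms of arithmetic with full induction, and the following axioms.
\begin{description}
\item[(KN)] $K^{n+1}(x)=K^n$; \ $N^n(F)\ne K^n$; \ $N^{n+1}(F)(x)=N^n(F(x))$; \ $N^n$ is injective.
\item[(PR)] $\exists A^1\forall x(A(x)=t)$, where the variables of $t$ are numerical or lawlike of type 1.
\item[(CS)] $(\vdash_z\varphi)\vee\neg(\vdash_z\varphi)$; \ $(\vdash_z\varphi)\to(\vdash_{z+y}\varphi)$; \ $\exists z(\vdash_z\varphi)\leftrightarrow\varphi$.
\item[(LL1)] $\exists\mathcal F^n(\forall y\leqslant x)(\mathcal F(y)=F^n(y))$.
\item[(LL2)] $\mathcal F^n=\mathcal G^n\vee\mathcal F^n\ne\mathcal G^n$.
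\item[(LL3)] $\varphi(\mathcal H^n)\to\exists x\forall\mathcal G^n[(\forall y<x)(\mathcal G(y)=\mathcal H(y))\to\varphi(\mathcal G)]$, where $sort(\varphi)\leqslant n$ and all parameters of type $n$ other than $\mathcal H$ are lawlike.
\item[(C1)] $\forall x\exists y\varphi(x,y)\to\exists F^m\forall x\varphi(x,F(x)(0)^{m-1})$, where $m\geqslant\max(sort(\varphi),1)$.
\item[(C2)] $\forall x\exists!G^n\varphi(x,G)\to\exists F^m\forall x\varphi(x,F(x)(0)^{m-n-1})$, where $m\geqslant\max(sort(\varphi),n+1)$.
\item[(BI)] $\psi(\langle\rangle)$ follows from the four premises
\begin{gather*}
\forall F^1\exists x\varphi(\bar F(x)),\qquad \forall x,y[\varphi(y)\to\varphi(y*\langle x\rangle)],\\
\forall y[\forall x\psi(y*\langle x\rangle)\to\psi(y)],\qquad\forall y[\varphi(y)\to\psi(y)].
\end{gather*}
\end{description}
In (CS) the formula belongs to $L$; the other schemata range over $LP$. The third premise of (BI) is printed in \cite{K} with $\psi(x)$ for $\psi(y)$, an evident misprint. The fragment $SLP_s$ has only the types $\leqslant s$.

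\subsection{Typed set theories}
The classical theory $T_s$ has variables of types $0,\ldots,s$, arithmetic with full induction at type 0, extensionality, and the comprehension schema
\[\exists x^{n+1}\forall z^n(z\in x\leftrightarrow\varphi(z)),\]
where $x$ is not free in $\varphi$. Thus $T_s$ is arithmetic of order $s+1$. In $TI_s$ the parameters of $\varphi$ must have types $\leqslant n+1$; its bound variables are unrestricted. The theory $HT_s$ is $T_s$ with intuitionistic logic. The unions over $s$ are $T$, $TI$ and $HT$.

A \emph{$\Pi^1_1$ sentence} has the form $\forall f\varphi(f)$, where $\varphi$ is a formula of first order arithmetic with a unary function symbol $f$, which need not occur. In $SLP$ we read $f$ as $F^1$. In the set theories it ranges over sets coding graphs of total functions. Proving $\forall f\varphi(f)$ in $HT_s$ amounts to proving $\varphi$ in the theory $HT_s(f)$ with a new function symbol, allowed in all schemata.

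A star on a set theory means that extensionality and equality at positive types are omitted.

\begin{lemma}[cf.\ {\cite[Lemma 12.1]{K}}]\label{ext}
Let $Th$ be $TI_s$, $T_s$, $HT_s$ or $HT_s(f)$. Every theorem of $Th$ whose atomic formulas have the forms $t^0=u^0$ and $t^0\in x^1$ is a theorem of $Th^*$.
\end{lemma}
\begin{proof}
Let $\approx$ be equality at type 0. At positive types let $x\approx y$ mean that each member of either set is $\approx$ to a member of the other. Replace $=$ by $\approx$ and $t\in x$ by $(\exists z\in x)(z\approx t)$. Intuitionistically, $\approx$ is an equivalence relation respected by all translated formulas. Extensionality becomes provable, and the translation of comprehension follows from comprehension with the same parameters. The formulas in the statement are equivalent to their translations.
\end{proof}

\subsection{Covers and forcing}\label{covers}
We use the cover semantics that generalizes Beth models. Consider a preordered class of \emph{conditions}, with $q\leqslant p$ read as ``$q$ extends $p$''. Each $p$ has a family of \emph{basic covers}, which are downward closed classes of extensions of $p$. They must be \emph{stable}: if $q\leqslant p$, each basic cover of $p$ includes a basic cover of $q$.

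A downward closed class $Z$ is \emph{saturated below} $p$ if it contains $q\leqslant p$ whenever it includes a basic cover of $q$. A downward closed class $S$ \emph{covers} $p$ if $p$ belongs to every class that is saturated below $p$ and contains the members of $S$ below $p$.

Suppose that domains and atomic relations are given at each condition and persist under extension. Then $p$ forces an atomic formula if the conditions where it holds cover $p$, and $p\Vdash\bot$ if the empty class covers $p$. It forces a disjunction or an existential formula if it is covered by conditions forcing a disjunct or an instance, respectively. The clauses for $\wedge,\to,\forall$ are those of Kripke models. The conditions forcing a formula form a saturated class, and intuitionistic predicate logic is sound. These facts are proved intuitionistically; see \cite[Chapters 13--15]{TvD}.

\section{Interpretation of $T_s$ in $TI_s$}

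Since $TI_1=T_1$, we assume $s\geqslant2$ and argue in $TI_s$. Observe that comprehension for sets of the top type $s$ is unrestricted.

\subsection{Sets coded by graphs}
Consider well-founded directed graphs with a distinguished node, whose nodes are objects of type $s-1$. These graphs have type $s$, so induction along them holds for all formulas. As usual, a node denotes the set of the denotations of its children, and equality is bisimilarity. This gives a universe $W$ with the following properties.
\begin{description}
\item[(W1)] Extensionality, pairing, union, infinity, and the schemata of separation and foundation hold. Products, sets $X^{<\omega}$ and transitive closures exist.
\item[(W2)] Every well-founded set relation has a Mostowski collapse. If a class function on a set has a transitive range, then its range is a set.
\end{description}
Indeed, separation is comprehension on the children of the distinguished node. The other operations only add nodes coded by finite sequences of old nodes. A relation on a set $X$ is collapsed by pulling it back to the nodes that denote members of $X$. For a class function $G$ on $X$, apply this to the relation $G(x)\in G(y)$. If the range is transitive, the collapsing map is $G$. This is the construction of \cite[VII.3]{simpson} with type $s-1$ in place of the natural numbers.

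For $k<s$ take the graph on the objects of types $\leqslant k$, with edges given by $<$ on numbers and by $\in$ otherwise. Put a new node above all objects of type $k$. It denotes a set $d_k$, with $d_0=\omega$ and $d_{k+1}\subseteq\mathcal P(d_k)$. By extensionality these sets form an isomorphic copy of the types below $s$. No parameters were used to define $W$ or the $d_k$. The restricted comprehension axiom therefore gives:
\begin{description}
\item[(W3)] For $k+1<s$, every subset of $d_k$ definable in $W$ from $d_0,\ldots,d_{s-1}$ and a member of $d_1$ belongs to $d_{k+1}$.
\end{description}

\subsection{Constructible sets}
Put $R=d_1$, $\LL_0=V_\omega\cup R$ and $\LL_{\alpha+1}=\mathrm{Def}(\LL_\alpha)$, with unions at limits. Let $\LL(R)$ be the union of these stages. Satisfaction relations for set structures exist by separation and induction. Each $\LL_\alpha$ exists, by induction on $\alpha$. Its members are the values of finite terms built from formulas, ordinals below $\alpha$ and members of $\LL_0$. These terms form a set and their values form a transitive class, so (W2) applies.

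The usual proofs of the next two facts take place within set structures, and so work in $W$. Here $\lambda>\omega$ is a limit ordinal.
\begin{description}
\item[(L1)] There is a map $J$ from $\mathrm{Ord}^{<\omega}\times R$ onto $\LL(R)$, definable from $R$. Its restriction to $\lambda^{<\omega}\times R$ is onto $\LL_\lambda$ and is definable over $\LL_\lambda$.
\item[(L2)] An elementary substructure of $\LL_\lambda$ that includes $\LL_0$ collapses to some $\LL_\beta$.
\end{description}
The map $J$ evaluates a term from its list of ordinals and one real coding the rest of it. We well-order $\mathrm{Ord}^{<\omega}$ by maximum, then length, then lexicographically.

Let $e=\LL_\gamma$ with $\gamma$ a limit. Call an ordinal \emph{$e$-small} if it is the image of $e$ under a function in $\LL(R)$.

\begin{lemma}\label{small}
Every subset $x$ of $e$ in $\LL(R)$ belongs to $\LL_\beta$ for some $e$-small $\beta$.
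\end{lemma}
\begin{proof}
Take a limit $\lambda>\gamma$ with $x\in\LL_\lambda$. The elements definable in $\LL_\lambda$ from $x$, $e$ and members of $e$ form an elementary substructure: given a witness $J(a,r)$, keep $r\in e$ and take the least suitable $a$. Its collapse $\LL_\beta$ contains $x$ and $e$, and all members of $\LL_\beta$ are definable in it from these and members of $e$. Since $e$ is closed under finite sequences, the satisfaction relation of $\LL_\beta$ gives a function in $\LL(R)$ from $e$ onto $\beta$.
\end{proof}

Define classes $M_0=\omega$ and $M_{k+1}=\{x\in\LL(R)\mid x\subseteq M_k\}$.

\begin{lemma}\label{inside}
For $k<s$ we have $M_k\subseteq d_k$. In particular these $M_k$ are sets, and $M_1=R$.
\end{lemma}
\begin{proof}
Assume $M_k\subseteq d_k$ and $k+1<s$. Suppose that $J(a,r)\in M_{k+1}\setminus d_{k+1}$. Keep $r$ and take the least such $a$. Then $J(a,r)$ is a subset of $d_k$ definable from $r$ and the $d_j$, contrary to (W3).
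\end{proof}

\begin{lemma}\label{fullcomp}
The structure $(M_0,\ldots,M_s)$ satisfies unrestricted comprehension.
\end{lemma}
\begin{proof}
\emph{Case 1: for every limit $\gamma$ some ordinal $\theta>0$ is not $\LL_\gamma$-small.} All $\LL_\gamma$-small ordinals are then below $\theta$. By Lemma \ref{small}, all subsets of $\LL_\gamma$ in $\LL(R)$ lie in $\LL_\theta$. By induction, $M_k\in\LL(R)$ for all $k\leqslant s$. So a subset of $M_k$ definable over the structure belongs to $\LL(R)$, and hence to $M_{k+1}$.

\emph{Case 2: for some $e=\LL_\gamma$ every positive ordinal is $e$-small.} For $\beta>0$ let $a(\beta)$ be the least $a$ such that $J(a,r)$ maps $e$ onto $\beta$ for some $r$. Let $G$ be a class function from a set $X$ to the positive ordinals. Consider
\[(i,r,x)\mapsto J(a(G(i)),r)(x)\]
on those triples in $X\times R\times e$ for which $J(a(G(i)),r)$ maps $e$ onto $G(i)$. Its range $\bigcup_iG(i)$ is transitive, hence a set by (W2). Thus every class function from a set to the ordinals is bounded.

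This is the form of replacement used in the proof of the reflection theorem: bound the stages of witnesses for parameters in $\LL_\alpha$, and iterate $\omega$ times. So $\LL(R)$ satisfies reflection, and therefore separation. Also each set $M_k$, $k<s$, is included in a stage, and so belongs to $\LL(R)$ by induction on $k$. The class $M_s$ is definable in $\LL(R)$. Comprehension now follows from separation in $\LL(R)$.
\end{proof}

\begin{theorem}\label{classical}
For $s\geqslant1$, the theory $T_s$ has an interpretation in $TI_s$ that preserves types 0 and 1. Hence the two theories prove the same sentences of second order arithmetic.
\end{theorem}
\begin{proof}
Use $(M_0,\ldots,M_s)$. Extensionality and induction are immediate, and the rest follows from Lemmas \ref{inside} and \ref{fullcomp}.
\end{proof}

\section{Interpretation of $TI_s$ in $SLP_s$}

We modify the interpretation of \cite[\S12.3]{K} by the Dragalin--Friedman device of replacing $\bot$ with a formula \cite{fr78}. Let $\alpha$ be a formula of $L$ with types $\leqslant s$ and $sort(\alpha)\leqslant1$. Write $\ngg\varphi$ for $\varphi\to\alpha$.

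Translate $TI_s^*$ as follows. Variables of type $n\geqslant1$ become variables over $n$-functionals, distinct from the parameters of $\alpha$. The formula $t^n\in u^{n+1}$ becomes $\exists y(u(y)=N^n(t))$, and $\bot$ becomes $\alpha$. Finally, $\ngg\ngg$ is placed before atomic formulas, disjunctions and existential formulas. Each translated formula $\theta$ satisfies $\ngg\ngg\theta\to\theta$, and classical logic is preserved.

\begin{lemma}\label{dense}
For $1\leqslant n<s$, $SLP_s\vdash\ngg\ngg\exists i(\mathcal H^{n+1}(i)=G^n)$.
\end{lemma}
\begin{proof}
Assume $\ngg\exists i(\mathcal H(i)=G)$. The other parameters of this formula have types $\leqslant n$. By (LL3), it holds for all lawless functionals that agree with $\mathcal H$ below some $x$. By (C2) some functional agrees with $\mathcal H$ below $x$ and takes the value $G$ at $x$. By (LL1) some lawless functional does so too. This gives $\alpha$.
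\end{proof}

\begin{lemma}\label{enum}
$SLP_s$ proves the translations of all theorems of $TI_s^*$.
\end{lemma}
\begin{proof}
Only comprehension needs checking. Let $\theta$ be a translated formula on objects of type $n$, with $sort(\theta)\leqslant n+1$.

If $n=0$, then (CS) and (C1) give $F^1$ such that $F(\langle z,i\rangle)$ is $i+1$ when $\vdash_z\theta(i)$ and is 0 otherwise. Hence
\begin{equation}\label{ks}
\forall i\,[\exists y(F(y)=i+1)\leftrightarrow\theta(i)].
\end{equation}
If $n\geqslant1$, take a lawless $\mathcal H^{n+1}$. By (CS) and (C2) there is $F^{n+1}$ such that $F(\langle z,i\rangle)$ is $N^n(\mathcal H(i))$ when $\vdash_z\theta(\mathcal H(i))$ and is $K^n$ otherwise. Then
\[\exists y(F(y)=N^n(G))\leftrightarrow\theta(G)\wedge\exists i(\mathcal H(i)=G).\]
Apply $\ngg\ngg$ to both sides and use Lemma \ref{dense}.
\end{proof}

\begin{theorem}\label{wf}
Let $\rho$ be primitive recursive. If $T_s\vdash\forall f,g\,\exists x\,\rho(\bar f(x),\bar g(x))$, then $SLP_s\vdash\forall F^1,G^1\exists x\,\rho(\bar F(x),\bar G(x))$.
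\end{theorem}
\begin{proof}
By Theorem \ref{classical} and Lemma \ref{ext}, $TI_s^*$ proves that any two graphs of total functions have initial segments $u,v$ of equal length with $\rho(u,v)$. Translate this theorem with $\alpha$ equal to $\exists x\rho(\bar F(x),\bar G(x))$. Apply it to enumerations of the graphs of $F$ and $G$, obtained as in \eqref{ks}. These satisfy the translated hypothesis.

For decidable $\delta$ we have $\ngg\ngg\delta\leftrightarrow\delta\vee\alpha$. So any $u,v$ satisfying the translated conclusion yield $\alpha$: either they are initial segments of $F,G$ with $\rho(u,v)$, or one of the finitely many decidable requirements fails. We obtain $\ngg\ngg\alpha$, which implies $\alpha$.
\end{proof}

\section{Deriving the $\Pi^1_1$ theorems of $HT_s$ in $SLP_s$}

Suppose that $HT_s(f)\vdash\varphi$, where $\varphi$ is arithmetical in $f$. Following the method of \cite{FS}, we extract a recursive proof tree for $\varphi$. We add symbols for the functions primitive recursive in $f$, and all computations use $f$ as an oracle.

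\subsection{Derivations with the $\omega$-rule}
Consider sequents $\Gamma\Rightarrow\chi$ with $\Gamma$ finite, whose sentences are $\bot$ or numerical instances of subformulas of $\varphi$. We use intuitionistic natural deduction with weakening, restricted to these sequents. The rules of $\forall$-introduction and $\exists$-elimination have one premise for each numeral. True equations are axioms, and a false equation yields $\bot$.

An instance of a rule is specified by a number $r$. It has a conclusion $\sigma_r$ and premises $\sigma_{r,j}$ for $j\in I_r$. These data, and the property $ok(r)$ of being a correct instance, are primitive recursive in $f$. Put
\begin{align*}
Cl(X)&\leftrightharpoons\forall r[ok(r)\wedge\forall j(j\in I_r\to\sigma_{r,j}\in X)\to\sigma_r\in X],\\
Der(\sigma)&\leftrightharpoons\forall X^1(Cl(X)\to\sigma\in X).
\end{align*}

\begin{lemma}\label{der}
$HT_s^*(f)\vdash Der(\Rightarrow\varphi)$.
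\end{lemma}
\begin{proof}
By Lemma \ref{ext} we may argue in $HT_s(f)$. Take the sets $\Gamma$ as conditions, ordered by reverse inclusion. The basic covers of $\Gamma$ are:
\begin{itemize}
\item the extensions containing $\chi$ or $\chi'$, if $Der(\Gamma\Rightarrow\chi\vee\chi')$;
\item the extensions containing some $\chi(n)$, if $Der(\Gamma\Rightarrow\exists x\chi)$;
\item the empty set, if $Der(\Gamma\Rightarrow\bot)$.
\end{itemize}
They are stable by weakening. Interpret the numbers and $f$ by themselves. Interpret type $n+1$ by sets $X$ of pairs $(\Gamma,x)$ whose section at each $x$ of type $n$ is saturated, and let $\Gamma\Vdash x\in X$ mean $(\Gamma,x)\in X$. Comprehension and induction are forced, by the same schemata in $HT_s(f)$. Since $HT_s^*(f)\vdash\varphi$, we get $\varnothing\Vdash\varphi$.

By induction on $\chi$, we have $\Gamma\Vdash\chi$ iff $Der(\Gamma\Rightarrow\chi)$. Indeed, the elimination rules make $\{\Gamma\mid Der(\Gamma\Rightarrow\chi)\}$ saturated. With the introduction rules and the choice of covers, this settles equations, $\bot$, $\vee$ and $\exists$. For $\to$ use the extension of $\Gamma$ by the antecedent. For $\wedge$ and $\forall$ use their introduction and elimination rules.
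\end{proof}

\subsection{A well-founded tree}
Define a machine that reads one number at each step. Its states are quadruples $(\sigma,e,i,t)$ and a state $stop$, which it never leaves. In state $(\sigma,e,i,t)$, on reading $j$, it checks whether $\{e\}^f(i)$ returns within $t$ steps a pair $\langle r,e'\rangle$ with $ok(r)$ and $\sigma_r=\sigma$.
\begin{itemize}
\item If not, it moves to $(\sigma,e,i,t+1)$.
\item If so, it moves to $(\sigma_{r,j},e',j,0)$ when $j\in I_r$, and to $stop$ otherwise.
\end{itemize}
A state is \emph{terminating} if every infinite input leads from it to $stop$.

\begin{lemma}\label{term}
There are numerals $e_0,k$ such that $T_s$ proves, for all $f$, that the state $(\Rightarrow\varphi,e_0,k,0)$ is terminating.
\end{lemma}
\begin{proof}
We use Kleene realizability with oracle $f$, extended to higher types in the standard way \cite{troelstra}. Variables of type $n+1$ range over arbitrary sets of pairs $(c,x)$ with $x$ of type $n$. The number $c$ realizes $x\in X$ iff $(c,x)\in X$, and quantifiers of positive type leave the realizer unchanged. The identity realizes both directions of a comprehension axiom, for the set $\{(c,x)\mid c\text{ realizes }\psi(x)\}$. Thus each theorem of $HT_s^*(f)$ is realized by an explicit program, provably in $T_s$.

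By Lemma \ref{der} there is a numeral $e_0$ that sends each realizer of $Cl(X)$ to a realizer of $(\Rightarrow\varphi)\in X$, for every $X$. Take
\[X=\{(\langle r,e\rangle,\sigma_r)\mid ok(r)\text{ and }(\sigma_{r,j},e,j,0)\text{ is terminating for all }j\in I_r\}.\]
If $\{e\}^f(i)$ is defined and realizes $\sigma\in X$, then $(\sigma,e,i,0)$ is terminating. Hence $Cl(X)$ is realized by a program $k$ that takes $r$ and a realizer of the hypothesis and returns $\langle r,e\rangle$, where $e$ computes from $j$ the supplied realizer of $\sigma_{r,j}\in X$. So $\{e_0\}^f(k)$ realizes $(\Rightarrow\varphi)\in X$, and the lemma follows.
\end{proof}

\begin{theorem}\label{lower}
Every $\Pi^1_1$ theorem of $HT_s$ is a theorem of $SLP_s$.
\end{theorem}
\begin{proof}
Argue in $SLP_s$ with a 1-functional as $f$. Let $w(y)$ be the state reached from $(\Rightarrow\varphi,e_0,k,0)$ on the finite input $y$. A finite run consults finitely many values of $f$, so Theorem \ref{wf} applies to Lemma \ref{term}. It gives $\forall G^1\exists x(w(\bar G(x))=stop)$. This bar is monotone.

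Our sentences are instances of finitely many formulas. They therefore have an arithmetical truth predicate, and all the rules provably preserve truth. Let $\psi(y)$ say: if $w(y)\ne stop$, then the sequent in $w(y)$ is true.

Assume $\forall j\,\psi(y*\langle j\rangle)$ and $w(y)=(\sigma,e,i,t)$. If the machine's check fails, the next state has the same sequent, so $\sigma$ is true. If it succeeds, all premises of a correct rule with conclusion $\sigma$ are true, so again $\sigma$ is true. Now (BI) gives $\psi(\langle\rangle)$, and hence $\varphi$.
\end{proof}

\section{A forcing model in $HT_s$}

In sections 6--11 we argue in $HT_s$. The Beth model of \cite{K} cannot be used here, since its verification of (CS) decides whether a node forces a formula. Instead we add generic tables with laws restricting their entries. The laws are arbitrary sets of the appropriate type, so that they can later be defined from the forcing relation itself.

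\subsection{Conditions}
For each $n=1,\ldots,s$ fix four disjoint infinite decidable sets of \emph{names of level $n$}, of the kinds \emph{lawless}, \emph{lawlike}, \emph{ordinary} and \emph{auxiliary}. Fix also infinitely many auxiliary names of level $s+1$. A \emph{permutation} moves finitely many names and preserves levels and kinds. Fixing a set always means fixing it pointwise.

\emph{Words} are built from numbers and names of levels $\leqslant s$ by forming finite sequences. A word is \emph{over} $B$ if its names belong to $B$. Its level is the largest level of its names, or 0 if it has none. A word of level $n\geqslant1$ is \emph{special} if exactly one of its names of level $n$ is not lawlike, and that name is lawless. A \emph{key of level $n$} is a nonempty sequence of distinct non-auxiliary names of level $n$ that is not special. All these objects are coded by numbers.

\begin{definition}
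A \emph{diagram} $p$ consists of a finite set $\nm(p)$ of names and the following data for each $g\in\nm(p)$, of level $n$ say.
\begin{enumerate}
\item A \emph{support} $C_g\subseteq\nm(p)\setminus\{g\}$ of names of levels $\leqslant n$, with $C_a\subseteq C_g$ for $a\in C_g$. If $g$ is lawlike, so are all members of $C_g$. If $n=s+1$, then $C_g$ is empty.
\item Finitely many \emph{entries} $g[k]=d$, at most one for each $k$, where $k,d$ are words over $\nm(p)$ of level $<n$.
\item A \emph{law} $R_g$, invariant under the permutations that fix $C_g$. It is a set of triples $(v,k,d)$, where $k,d$ are words of level $<n$ and $v$ is an \emph{$n$-sketch}: a diagram with names of levels $\leqslant n$ whose laws of level $n$ are omitted.
\end{enumerate}
As an exception, all names of level $s+1$ have as their law one fixed invariant class $H$, which is not part of the data.
\end{definition}

This is a recursion on levels, and permutations act by renaming throughout. An $n$-sketch has type $n-1$, a law of level $n\leqslant s$ has type $n$, and a diagram has type $s$. Everything except the laws is finite and decidable.

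A set $D\subseteq\nm(p)$ is \emph{closed} if it includes the supports of its members, and $d$ is over $D$ whenever $g[k]=d$ is an entry with $g\in D$ and $k$ over $D$. Let $\cl_p(B)$ be the least closed set including $B$. The \emph{restriction} $p\res B$ keeps the names of $\cl_p(B)$, their supports and laws, and the entries $g[k]=d$ with $g,k$ over $\cl_p(B)$. A word listed as part of $B$ stands for its set of names.

\begin{definition}
An entry $g[k]=d$ over $\nm(p)$ is \emph{allowed} in $p$ if $(v,k,d)\in R_g$ for some $v$ whose data are included in $p\res(C_g,k,d)$. A \emph{condition} is a diagram all of whose entries are allowed. We write $q\leqslant p$ if the data of $p$ are included in those of $q$.
\end{definition}

Being allowed is preserved by permutations, by extensions, and by restrictions that keep $g,k,d$. So restrictions of conditions are conditions, and an allowed entry can be added wherever $g[k]$ is undefined.

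The class $H$ will be chosen in section 7. Until then we assume only the following.
\begin{description}
\item[(H)] If $g$ has level $s+1$ and $g[\kappa]=b$ is allowed, then $\kappa$ is a key of level $s$ and $b$ is an auxiliary name of level $s$. The support of $b$ consists of the names in $\kappa$ and in their supports. The law of $b$ is determined by $\kappa$ and the supports and laws of these names.
\end{description}

\begin{lemma}\label{amalg}
Let $D$ be closed in $p$, and let $r\leqslant p\res D$ with $\nm(r)\cap\nm(p)=D$. Then $r\cup p$ is a condition and $(r\cup p)\res\nm(r)=r$. Any $r\leqslant p\res D$ can be brought into this position by a permutation fixing $D$.
\end{lemma}
\begin{proof}
An entry $g[k]=d$ of $p$ with $g,k$ over $\nm(r)$ belongs to $p\res D$, and hence to $r$. So there are no conflicting entries, and $\nm(r)$ is closed in the union with restriction $r$. All entries remain allowed. For the last statement, move $\nm(r)\setminus D$ to unused names. This fixes $p\res D$, by the invariance of laws.
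\end{proof}

\subsection{Covers and permutations}
The basic covers of $p$ are the following classes.
\begin{description}
\item[(a)] The $q\leqslant p$ in which $g[k]$ is defined, provided that some entry $g[k]=d$ is allowed in $p$.
\item[(b)] The $q\leqslant p$ with an entry $g[\langle k,z\rangle]=1$ for some number $z$, provided that these entries are allowed in $p$ for all $z$.
\item[(c)] The $q$ with $q\leqslant\pi r$ for some $\pi$ fixing $\nm(p)$, where $r$ is a condition with $r\res\nm(p)=p$.
\end{description}
They are inhabited: in (a) and (b) add at most one entry, and in (c) take $r$. Stability is clear for (a) and (b). For (c), given $p'\leqslant p$, rename the new names of $r$ away from $p'$ and use $p'\cup r$, by Lemma \ref{amalg}.

Let $B$ be a finite set of names. A \emph{$B$-class} is a downward closed class of conditions containing the names $B$ that is invariant under the permutations fixing $B$. It is \emph{saturated} if it is saturated below each condition containing $B$. For a saturated $B$-class $Z$, the cover (c) of $p\res B$ with $r=p$ gives
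\begin{equation}\label{local}
p\in Z\quad\Longleftrightarrow\quad p\res B\in Z.
\end{equation}

Conditions have the top type, so the definition of covering in section \ref{covers} is not a formula of $HT_s$. The next lemma replaces it by one. This is why no additional type is needed.

\begin{lemma}\label{definable}
For a $B$-class $S$ there is a definable saturated $B$-class $\bar S\supseteq S$ with the following property. If $p\in\bar S$, and a class $Z$ is saturated below $p$ and contains the members of $S$ below $p$, then $p\in Z$.
\end{lemma}
\begin{proof}
Let $p$ contain $B$. For $q\leqslant p$ let $c(q)$ be $q\res B$ with its laws of level $s$ omitted. This object has type $s-1$. By (H), any name of level $s$ in $\cl_q(B)\setminus\cl_p(B)$ is an auxiliary value at a key over $\cl_p(B)$, and its law is determined by that key and $p$. So $p$ and $c(q)$ determine $q\res B$.

Put $p\in\bar S$ if the property in the statement holds for all classes of the form $\{q\leqslant p\mid c(q)\in Y\}$, with $Y$ a set of type $s$. This defines an invariant class including $S$. By \eqref{local} and comprehension, the part below $p$ of any saturated $B$-class has this form. Hence $\bar S$ is included in every saturated $B$-class that includes $S$.

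Now let $p'\leqslant p\in\bar S$, and let $Z$ be saturated below $p'$ and contain the members of $S$ below $p'$. Let $Z'$ consist of the $r$ containing $B$ such that, for every $\pi$ fixing $B$, all common extensions of $\pi r$ and $p'$ lie in $Z$. This is a $B$-class including $S$, and it is saturated by stability. Thus $p\in Z'$, and so $p'\in Z$. This proves the stated property and shows that $\bar S$ is downward closed.

Finally, suppose that $\bar S$ includes a basic cover $U$ of $p$. Any $Z$ as in the statement includes $U$, by the property just proved, and so contains $p$. Hence $p\in\bar S$.
\end{proof}

\subsection{The forcing relation}
The variables of the \emph{forcing language} range over words. The domain at $p$ consists of the words over $\nm(p)$. The atomic formulas are:
\begin{itemize}
\item primitive recursive relations between words that are invariant under permutations, including equality and the graphs of arithmetical operations;
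\item $g[k]=d$, which holds at $p$ if it is an entry of $p$, and in which $g$ may also be a constant naming a name of level $s+1$;
\item $Ll_n(g)$, which holds at $p$ if $g$ is a lawless name of level $n$ with empty support and law $\Lambda_n$, an invariant law specified in section 7.
\end{itemize}
The letters $x,y,z$ are reserved for numbers. Forcing is defined as in section \ref{covers}, with ``$S$ covers $p$'' read as $p\in\bar S$. By induction on formulas it is invariant under permutations, so Lemma \ref{definable} applies at each step. If $B$ includes the names in the parameters of $\varphi$, then \eqref{local} gives \emph{locality}:
\[p\Vdash\varphi\quad\Longleftrightarrow\quad p\res B\Vdash\varphi.\]
In particular, \emph{to prove $p\Vdash\varphi$ we may first add to $p$ a new name, with a support, a law and some allowed entries of that name.} Since covers are inhabited, $\bot$ is never forced, and atomic formulas of the first and third forms are forced exactly when they hold.

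The same definitions can be made in the smaller system of conditions with no names of level $s+1$. They give a relation $\Vdash^-$ that does not depend on $H$. Let $p^-$ be the restriction of $p$ to its names of levels $\leqslant s$.

\begin{lemma}\label{indep}
If $\varphi$ has no constants of level $s+1$, then $p\Vdash\varphi$ iff $p^-\Vdash^-\varphi$.
\end{lemma}
\begin{proof}
Let $Z$ be a $B$-class of the smaller system and put $Z^+=\{p\mid p^-\in Z\}$. We claim that $Z$ is saturated iff $Z^+$ is.

A basic cover $U$ of the smaller system gives, with the same data, a basic cover whose members $q$ satisfy $q^-\in U$. So $Z$ is saturated if $Z^+$ is.

Conversely, let $Z$ be saturated and let $Z^+$ include a basic cover $U$ of $p$. If $U$ has the form (a) or (b) with $g$ of level $s+1$, it has a member $q$ with $q^-=p^-$. Otherwise the same data, with $r^-$ for $r$ in case (c), define a basic cover of $p^-$. Each member $q$ of that cover equals $q_1^-$ for some $q_1\in U$. Take $q_1=q\cup p$ in cases (a) and (b). In case (c) take $q_1=q\cup\pi r$, choosing $\pi$ to fix the names of level $s+1$. In all cases $p^-\in Z$.

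The lemma follows by induction on $\varphi$. By \eqref{local} every saturated $B$-class, for $B$ without names of level $s+1$, has the form $Z^+$. So the claim handles the clauses defined by covering. For $\to$ and $\forall$, use that each $q\leqslant p^-$ in the smaller system equals $(q\cup p)^-$.
\end{proof}

\section{Interpreting the language of functionals}

\subsection{Laws defined by formulas}

\begin{lemma}\label{law}
Let $1\leqslant n\leqslant s$, and let $\theta(k,d)$ have parameters over $\nm(p)$. Assume:
\begin{description}
\item[$(*)$] if $q\leqslant p$ has an entry $a[k]=d$, where $a\in\nm(p)$ has level $>n$ and each name in $k$ belongs to $\nm(p)$ or has level $<n$, then this entry is in $p$.
\end{description}
Let $C$ be the set of names of $p$ of levels $\leqslant n$. There is a law $R$ with the following property. If $g$ is a new name of level $n$ with support $C$ and law $R$, then in every $q$ extending $p$ and these data, for $k,d$ of level $<n$,
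\[g[k]=d\text{ is allowed in }q\quad\Longleftrightarrow\quad q\Vdash\theta(k,d).\]
The definition of $R$ commutes with permutations. Moreover, for $k,d$ of level $<n$, such $q$ force
\begin{gather*}
g[k]=d\to\theta(k,d),\qquad \exists d\,\theta(k,d)\to\exists d\,(g[k]=d),\\
\forall z\,\theta(\langle k,z\rangle,1)\to\exists z\,(g[\langle k,z\rangle]=1).
\end{gather*}
\end{lemma}
\begin{proof}
Let $R$ consist of the $(v,k,d)$ such that, for some $q_1\leqslant p$ forcing $\theta(k,d)$, the sketch $v$ is $q_1\res(C,k,d)$ with its laws of level $n$ omitted. This is a set of type $n$, by unrestricted comprehension. A permutation fixing $C$ acts on these triples like one that fixes $\nm(p)$, so $R$ is invariant.

The implication from right to left is immediate. Conversely, suppose that the entry is allowed in $q$ by a sketch $v$ obtained from $q_1$. The names of level $n$ in $v$ belong to $C$. By $(*)$, the restriction $q_1\res(\nm(p),k,d)$ consists of $v$ and the data of $p$. This restriction forces $\theta(k,d)$ by locality, and $q$ extends it.

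The last three formulas follow from the equivalence and the covers (a) and (b).
\end{proof}

We call $R$ the law \emph{of $\theta$ over $p$}. If $p$ has no names of level $>n$, then $(*)$ is trivial. In that case we define $R$ using $\Vdash^-$. By Lemma \ref{indep} it has the same properties, and it does not depend on $H$.

\subsection{Domains of functionals}
We define formulas $E_n$ and laws $\Lambda_n$ by recursion on $n$. Let $E_0(t)$ say that $t$ is a number. Let $\Lambda_n$ be the law of level $n$ of $E_0(k)\wedge E_{n-1}(d)$ over the empty condition. Let $E_n(t)$ say that $t=\langle n,j,a\rangle$, where $j$ is a number and either $a=0$, or $a$ is a non-auxiliary name of level $n$ such that
\[\forall x\exists d\,(a[x]=d\wedge E_{n-1}(d)),\quad\text{and }Ll_n(a)\text{ if }a\text{ is of the lawless kind}.\]
The $n$-functionals are the words satisfying $E_n$, and equality is identity of words. Put $K^n=\langle n,0,0\rangle$ and $N^n\langle n,j,a\rangle=\langle n,j+1,a\rangle$. The value of $\langle n,j,a\rangle$ at $x$ is obtained by applying $N^{n-1}$ $j$ times to $a[x]$, or to $K^{n-1}$ if $a=0$.

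The functional $\langle n,j,a\rangle$ is lawlike if $a$ is 0 or a lawlike name. It is lawless if $j=0$ and $a$ is a lawless name. By Lemma \ref{law}, $Ll_n(a)$ implies $E_n(\langle n,0,a\rangle)$.

Application is forced to be total and single-valued, and (KN) holds by definition. The numbers are the same at all conditions, so the arithmetical axioms and full induction are forced. This translation of $L$ uses no constants of level $s+1$.

\subsection{Companions of keys}
For a word $t$ and a list $\kappa$ of distinct names, let $t/\kappa$ be the word coding $t$ with the $i$th name of $\kappa$ replaced by a placeholder numbered $i$. Its names are those of $t$ outside $\kappa$. Let $\sub$ restore the names, so that $\sub(\kappa,t/\kappa)=t$. Both operations are primitive recursive and commute with permutations.

Fix a formula $\chi(t)$ of the forcing language with no other parameters and no constants of level $s+1$. It will be chosen in section 10. Let $\theta_\kappa(k,d)$ be
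\[\exists k',z\,[k=\langle k',z\rangle\wedge(d=0\vee(d=1\wedge\chi(\sub(\kappa,k'))))].\]
For a key $\kappa$ of level $n$ in $p$, let $p_\kappa$ consist of the names in $\kappa$ and in their supports, with their supports and laws but no entries. A \emph{companion} of $\kappa$ is an auxiliary name of level $n$ whose support is $\nm(p_\kappa)$ and whose law is that of $\theta_\kappa$ over $p_\kappa$.

Fix auxiliary names $h_1,\ldots,h_{s+1}$ of the indicated levels, with empty supports. The law of $h_1$ is that of $\theta_{\langle\rangle}$ over the empty condition. For $n\geqslant1$, the law of $h_{n+1}$ consists of all $(v,\kappa,b)$ such that $\kappa$ is a key of level $n$ and $b$ is a companion of $\kappa$ in $v$. For $n=s$ this is our class $H$. It is invariant and satisfies (H), and its definition involves only $\Vdash^-$.

From now on we work below the condition $p_0$ consisting of $h_1,\ldots,h_{s+1}$ with no entries.

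\begin{lemma}\label{comp}
The following is forced. For each key $\kappa$ of level $n$ there is a unique $b$ with $h_{n+1}[\kappa]=b$. For every word $k$ of level $<n$, each value $b[\langle k,z\rangle]$ is defined and equals 0 or 1, and
\[\exists z(b[\langle k,z\rangle]=1)\leftrightarrow\chi(\sub(\kappa,k)).\]
The last two assertions also hold for $\kappa=\langle\rangle$, $n=1$ and $b=h_1$.
\end{lemma}
\begin{proof}
The allowed values of $h_{n+1}[\kappa]$ are exactly the companions of $\kappa$. We may add a new companion, and then the cover (a) provides a value. Apply Lemma \ref{law} to that value, or to $h_1$.
\end{proof}

In sections 8, 9 and 11, formulas of the forcing language may contain $h_1,\ldots,h_{s+1}$, which do not count as parameters. In section 10 the creating subject is interpreted by such formulas. So the results of these sections apply to all formulas of $LP$ with types $\leqslant s$.

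\section{Axioms for lawless functionals}

\begin{lemma}\label{open}
Let the parameters of $\theta(a)$ other than $a$ have level $\leqslant n$, and let their names of level $n$ be lawlike. Then it is forced that
\[Ll_n(a)\wedge\theta(a)\to\exists x\forall a'\,[Ll_n(a')\wedge(\forall y<x)(a'[y]=a[y])\to\theta(a')].\]
\end{lemma}
\begin{proof}
Let $p$ force the premise. Let $B$ consist of $a$, the names in the other parameters, and the $h_j$. Consider the following names of $p$: all names of level $<n$, the lawlike names of level $n$, the companions of keys made of these lawlike names, the $h_j$, and $a$.

This set is closed. Closure under supports is clear. A sequence consisting of $a$ and lawlike names is special, so it is not a key. There are no keys of level $>n$ over the set.

It follows that $a$ is the only lawless name of level $n$ in $p\res B$, and that $a$ occurs in no support, argument or value there. Choose $x$ greater than the arguments of all entries of $a$ in $p$; these arguments are numbers.

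Suppose that $q\leqslant p$ forces $Ll_n(a')$ and agreement below $x$. Then $q$ is covered by conditions $r$ containing the entries of both $a$ and $a'$ below $x$, and these entries agree. Let $\pi$ exchange $a$ and $a'$. The two names have empty support and the same invariant law, so $r\leqslant\pi(p\res B)$. By locality and invariance, $r\Vdash\theta(a')$. Hence $q\Vdash\theta(a')$.
\end{proof}

\begin{theorem}\label{ll}
The axioms {\rm(LL1)--(LL3)} are forced.
\end{theorem}
\begin{proof}
Identity of words is decidable, which gives (LL2). Lemma \ref{open} gives (LL3).

For (LL1), pass to a cover on which the values $F(y)=d_y$, $y\leqslant x$, are determined. Each $E_{n-1}(d_y)$ is forced there. We may therefore add a new lawless name $a$ with empty support, law $\Lambda_n$ and entries $a[y]=d_y$. Then $\langle n,0,a\rangle$ is the required functional.
\end{proof}

\section{Choice axioms in the model}

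\begin{lemma}\label{ac}
If the parameters of $\theta$ have level $\leqslant m$, where $1\leqslant m\leqslant s$, then it is forced that
\[\forall x\exists d\,(E_{m-1}(d)\wedge\theta(x,d))\to\exists F\,(E_m(F)\wedge\forall x\,\theta(x,F(x))).\]
\end{lemma}
\begin{proof}
Let $p$ force the premise, and let $B$ consist of the names in the parameters and the $h_j$. The only names of level $>m$ in $\cl_p(B)$ are the $h_j$, because there are no keys of level $>m$ at which to evaluate them.

There are finitely many keys of level $m$ over $\cl_p(B)$. Extending $p$ does not add to them, since a companion is auxiliary and has no new names in its support. By Lemma \ref{comp} we may pass to a cover and assume that $h_{m+1}$ is defined at all these keys. By locality we may then assume $p=p\res B$.

Now $(*)$ holds for $n=m$. Add an ordinary name $g$ with the support and law that Lemma \ref{law} gives for $E_0(k)\wedge E_{m-1}(d)\wedge\theta(k,d)$. By that lemma, $F=\langle m,0,g\rangle$ is forced to satisfy the conclusion.
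\end{proof}

\begin{theorem}\label{choice}
The axioms {\rm(C1)}, {\rm(C2)} and {\rm(PR)} are forced. The uniqueness hypothesis of {\rm(C2)} is not needed.
\end{theorem}
\begin{proof}
Let $0\leqslant n<m$. By Lemma \ref{ac}, each object of a type below $s$ is the value of a constant functional. Hence every $G$ of type $n$ equals $d(0)^{m-n-1}$ for some $d$ of type $m-1$. Apply Lemma \ref{ac} to $\varphi(x,d(0)^{m-n-1})$.

For (PR), restrict the condition to the names in the parameters of $t$. The restriction has only lawlike names of level 1. Add a lawlike name with the support and law that Lemma \ref{law} gives for $E_0(k)\wedge d=t(k)$.
\end{proof}

\section{Axioms for the creating subject}

Fix finitely many formulas $\varphi_i(\bar X)$ of $L$ with types $\leqslant s$, identified with their translations. We interpret the predicates $\vdash_z\varphi_i(\bar X)$. For most tuples a companion provides the required sequence. A special tuple has no companion, since (LL3) allows only the values of its lawless functional to matter. We reduce such a tuple to initial segments.

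Let $\chi_0(t)$ say that $t=\langle i,\bar X\rangle$ and $\varphi_i(\bar X)$, for one of the given $i$. For $j<s$, let $\chi_{j+1}(t)$ say that $t=\langle n,k,u\rangle$, where $1\leqslant n\leqslant s$, and
\[\forall a\,[Ll_n(a)\wedge\text{``the values of $a$ begin with $u$''}\to\chi_j(\sub(\langle a\rangle,k))].\]
Choose the formula $\chi$ of section 7 so that $\chi(\langle j,t\rangle)\leftrightarrow\chi_j(t)$ for $j\leqslant s$. None of these formulas mentions the $h_j$.

\begin{theorem}\label{cs}
The predicates $\vdash_z\varphi_i(\bar X)$ can be defined in the forcing language from $h_1,\ldots,h_{s+1}$ so that {\rm(CS)} is forced.
\end{theorem}
\begin{proof}
We reason inside the model. Call a word \emph{good} if each of its names $a$, of level $n$ say, satisfies $E_n(\langle n,0,a\rangle)$. All functionals are good. The \emph{depth} of a word is its level if it is special, and 0 otherwise.

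For $j=s,s-1,\ldots,0$ we define $Q_j(z,t)$ on good words of depth $\leqslant s-j$. It will be decidable and monotone in $z$, and will satisfy
\begin{equation}\label{Q}
\exists z\,Q_j(z,t)\leftrightarrow\chi_j(t).
\end{equation}

\emph{Case 1: $t$ is not special.} If $t$ has level $n\geqslant1$, let $\kappa$ list its names of level $n$ in order of first occurrence. This is a key; put $b=h_{n+1}[\kappa]$. If $t$ has level 0, put $\kappa=\langle\rangle$ and $b=h_1$. With $k=\langle j,t\rangle/\kappa$, define
\[Q_j(z,t)\leftrightharpoons(\exists y\leqslant z)(b[\langle k,y\rangle]=1).\]
The required properties follow from Lemma \ref{comp}.

\emph{Case 2: $t$ is special of level $n$}, with lawless name $a$ at that level. Put
\[t_x=\langle n,\ t/\langle a\rangle,\ \langle a[0],\ldots,a[x-1]\rangle\rangle.\]
This word is good. Its names of level $n$, if any, are lawlike, so it has smaller depth than $t$. Define
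\[Q_j(z,t)\leftrightharpoons(\exists x\leqslant z)\,Q_{j+1}(z,t_x).\]
This formula is decidable and monotone in $z$. Lemma \ref{open}, with parameter $t/\langle a\rangle$, shows that $\chi_j(t)$ implies $\exists x\,\chi_{j+1}(t_x)$. The converse follows by instantiating $\chi_{j+1}(t_x)$ at $a$. Thus \eqref{Q} follows from \eqref{Q} for $j+1$.

Finally, interpret $\vdash_z\varphi_i(\bar X)$ as $Q_0(z,\langle i,\bar X\rangle)$.
\end{proof}

\section{Bar induction}

The bar in (BI) may have parameters of any type, although it is only required to meet the 1-functionals. We test it against a new lawless sequence, and follow the extensions in which the parameters remain independent of that sequence.

\begin{theorem}\label{bi}
The schema {\rm(BI)} is forced.
\end{theorem}
\begin{proof}
Let $p$ force the four premises, and put $B=\nm(p)$. Let $p'$ be $p$ with a new lawless name $a$ of level 1, with empty support and law $\Lambda_1$. Say that a finite sequence $y$ of numbers \emph{fits} $q$ if, for each entry $a[i]=j$ of $q$, the term $y_i$ exists and equals $j$. Let $Z$ be the class of $q\leqslant p'$ such that
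\[a\notin\cl_q(B)\ \Longrightarrow\ q\Vdash\psi(y)\text{ for every }y\text{ that fits }q.\]
This class is downward closed. It suffices to prove $p'\in Z$, since then $p\Vdash\psi(\langle\rangle)$ by locality.

By the first premise, $p'$ is covered by conditions $q$ whose entries for $a$ specify an initial segment $u$ with $q\Vdash\varphi(u)$. Every $y$ that fits such a $q$ extends $u$. So these conditions lie in $Z$, by the second and fourth premises.

It remains to show that $Z$ is saturated below $p'$. Let $U\subseteq Z$ be a basic cover of $q\leqslant p'$. Put $D=\cl_q(B)$ and assume $a\notin D$. The following cases are decidable from the data of $U$.

\emph{Case 1: $U$ has the form {\rm(a)} or {\rm(b)}, with $g,k$ over $D$.} Let $y$ fit $q$, and let $r\in U$. By Lemma \ref{amalg}, choose $\pi$ fixing $D$ with $\nm(\pi r)\cap\nm(q)=D$, and put $r'=\pi r\cup q$. Then $r'\in U$, since $\pi$ fixes $g$ and $k$. The entries of $a$ in $r'$ are those in $q$. Also $r'\res B=(\pi r)\res B$, which does not contain $a$. So $r'\Vdash\psi(y)$. Locality and invariance give $r\Vdash\psi(y)$. As $U$ covers $q$, we get $q\Vdash\psi(y)$.

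\emph{Case 2: $U$ has the form {\rm(a)} or {\rm(b)}, with $g=a$.} The law $\Lambda_1$ allows only numerical arguments, so the form is (a) and $k$ is a number $i$. If $a[i]$ is defined in $q$, then $q\in U$. Otherwise, adding any entry $a[i]=j$ gives a member of $U$ with the same restriction to $B$. Hence $q\Vdash\psi(y)$ for all $y$ of length $>i$ that fit $q$. Extensions of fitting sequences also fit. So the third premise gives the same conclusion for shorter $y$, by downward induction on the length.

\emph{Case 3: all other covers.} For (a) or (b), obtain $r\in U$ by adding at most one entry. Its name or argument is not over $D$. For (c), take the condition $r$ that defines the cover. In either case $r\res B=q\res B$, and $a$ has the same entries in $r$ and $q$. So $r\in Z$ gives $q\in Z$ by locality.
\end{proof}

\section{The strengths of the theories $SLP_s$ and $SLP$}

\begin{theorem}\label{main}
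For every $s\geqslant1$, the theories $SLP_s$ and $HT_s$ prove the same $\Pi^1_1$ sentences, and in particular the same sentences of first order arithmetic. The same holds for $SLP$ and $HT$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{lower}. Conversely, let $SLP_s\vdash\forall F^1\varphi(F)$. The derivation uses finitely many predicates of the creating subject. Construct the model for these. By section 7 and Theorems \ref{ll}, \ref{choice}, \ref{cs} and \ref{bi}, $HT_s$ proves that $p_0$ forces $\forall F^1\varphi(F)$.

Argue in $HT_s$ and let $f$ be a function. Add to $p_0$ an ordinary name $a$ of level 1 with empty support and law $\{(\varnothing,x,f(x))\mid x\in\omega\}$. In every extension $q$ of the result, $q\Vdash a[x]=y$ iff $f(x)=y$. So $F=\langle1,0,a\rangle$ is forced to be a 1-functional.

By induction on an arithmetical formula $\psi$, each such $q$ satisfies $q\Vdash\psi(F)$ iff $\psi(f)$. For $\vee$ and $\exists$ we use that basic covers are inhabited, so that a class defined by a statement not depending on the condition is saturated. Hence $\varphi(f)$.

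The statement about $SLP$ and $HT$ follows because each derivation has bounded types.
\end{proof}

\begin{theorem}\label{equi}
For every $s\geqslant1$ the following hold, and they also hold with the subscripts omitted.
\begin{enumerate}
\item The theories $SLP_s$, $TI_s$, $HT_s$ and $T_s$ prove the same sentences $\forall f\exists x\rho(\bar f(x))$ with $\rho$ primitive recursive. Hence they are equiconsistent and have the same provably recursive functions.
\item A sentence of first order arithmetic is provable in $T_s$ iff its negative translation is provable in $SLP_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Such a sentence passes from $T_s$ to $SLP_s$ by Theorem \ref{wf}, from $SLP_s$ to $HT_s$ by Theorem \ref{main}, and from $HT_s$ to $T_s$ trivially. For $TI_s$ use Theorem \ref{classical}. Up to equivalence, these sentences include $\bot$ and all $\Pi^0_2$ sentences.

2. The negative translation takes $T_s^*$ into $HT_s^*$, and it is classically equivalent to the original sentence. Apply Lemma \ref{ext} and Theorem \ref{main}.
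\end{proof}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Some sentence $\exists f\varphi(f)$, with $\varphi$ arithmetical, is provable in $SLP_1$ but not in $HT$.
\item Some sentence of third order arithmetic is provable in $T_2$ but not in $TI$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The argument for \eqref{ks} shows that $SLP_1$ proves
\[\exists f\forall i\,[\exists y(f(y)=i+1)\leftrightarrow\neg(\{i\}(i)\text{ halts})].\]
If $HT$ proved this sentence, it would be realizable as in Lemma \ref{term}, without an oracle. A realizer of the totality of $f$ would then give a recursive enumeration of the complement of the halting set.

2. The sentence is $\forall X^2\exists x^1\forall n(n\in x\leftrightarrow\{n\}\in X)$. We use the homogeneity of Cohen forcing, as in \cite{KL22}. Let $M$ be a countable transitive model of a sufficiently large finite part of $ZFC$, and let $c\subseteq\omega$ be Cohen generic over $M$. Interpret type 1 as $\mathcal P(\omega)\cap M$, and each higher type as the power set in $M[c]$ of the preceding type.

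Comprehension for sets of types $\geqslant2$ holds without restriction. The structure is definable in $M[c]$ from a member of $M$. By homogeneity, every subset of $\omega$ defined over it from parameters of types $\leqslant1$ lies in $M$. So the structure is a model of $TI$. The sentence fails for $X=\{\{n\}\mid n\in c\}$.
\end{proof}

\section{Discussion}

The restriction on parameters makes $TI$ a proper subtheory of $T$, but it loses no theorem of second order arithmetic, at any level of the type hierarchy. Consequently $SLP$ is not weaker than $T$ in consistency strength. The intuitionistic justification of classical mathematics proposed in \cite{K} extends to all of simple type theory.

In the other direction, lawless functionals, the creating subject, choice and bar induction together prove no $\Pi^1_1$ sentence beyond those given by intuitionistic comprehension with the same number of types. By Theorem \ref{choice}, this remains true if uniqueness is dropped from (C2).

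Theorem \ref{sharp} shows that a description of all theorems of $SLP_s$ about 1-functionals must involve principles not provable in $HT$, such as Kripke's schema. We have not determined that part of the theory.

\begin{thebibliography}{99}
\bibitem{beeson} M. Beeson, \emph{Goodman's theorem and beyond}, Pacific J. Math. 84 (1979), 1--16.
\bibitem{bernini} S. Bernini, \emph{A very strong intuitionistic theory}, Studia Logica 35 (1976), 377--385.
\bibitem{dalen77} D. van Dalen, \emph{The use of Kripke's schema as a reduction principle}, J. Symbolic Logic 42 (1977), 238--240.
\bibitem{dalen78} D. van Dalen, \emph{An interpretation of intuitionistic analysis}, Ann. Math. Logic 13 (1978), 1--43.
\bibitem{fourman} M. P. Fourman, \emph{Notions of choice sequence}, The L. E. J. Brouwer Centenary Symposium, North-Holland, 1982, 91--105.
\bibitem{fr78} H. Friedman, \emph{Classically and intuitionistically provably recursive functions}, Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 21--27.
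\bibitem{fr81} H. Friedman, \emph{On the necessary use of abstract set theory}, Adv. Math. 41 (1981), 209--280.
\bibitem{FS} H. Friedman and A. Scedrov, \emph{Arithmetic transfinite induction and recursive well-orderings}, Adv. Math. 56 (1985), 283--294.
\bibitem{goodman} N. D. Goodman, \emph{Relativized realizability in intuitionistic arithmetic of all finite types}, J. Symbolic Logic 43 (1978), 23--44.
\bibitem{HM} G. van der Hoeven and I. Moerdijk, \emph{Sheaf models for choice sequences}, Ann. Pure Appl. Logic 27 (1984), 63--107.
\bibitem{K} F. Kachapova, \emph{A strong intuitionistic theory of functionals}, arXiv:1403.2813, 2014. Published as \emph{A strong multi-typed intuitionistic theory of functionals}, J. Symbolic Logic 80 (2015), doi:10.1017/jsl.2015.21.
\bibitem{KL22} V. Kanovei and V. Lyubetsky, \emph{The parameterfree Comprehension does not imply the full Comprehension in the 2nd order Peano arithmetic}, arXiv:2209.07599.
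\bibitem{KL25} V. Kanovei and V. Lyubetsky, \emph{Notes on the equiconsistency of ZFC without the Power Set axiom and second order PA}, arXiv:2507.11643.
\bibitem{krivtsov} V. Krivtsov, \emph{Note on extensions of Heyting's arithmetic by adding the ``creative subject''}, Arch. Math. Logic 38 (1999), 145--152.
\bibitem{mclarty} C. McLarty, \emph{Interpreting set theory in higher order arithmetic}, arXiv:1207.6357.
\bibitem{myhill} J. Myhill, \emph{Formal systems of intuitionistic analysis I}, Logic, Methodology and Philosophy of Science III, North-Holland, 1968, 161--178.
\bibitem{simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{troelstra} A. S. Troelstra, \emph{Realizability}, Handbook of Proof Theory, Elsevier, 1998, 407--473.
\bibitem{TvD} A. S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, vol. II, North-Holland, 1988.
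\bibitem{wendel} N. Wendel, \emph{The inconsistency of Bernini's very strong intuitionistic theory}, Studia Logica 37 (1978), 341--347.
\end{thebibliography}

\end{document}
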